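# Least-level factorization at singly exponential cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faggian and Guerrieri proved that every reduction in the bang calculus, and in the call-by-name (CbN) and call-by-value (CbV) λ-calculi, factorizes into least-level steps followed by internal steps. We show that an $n$-step reduction $t\to^* s$ can be sorted by level, and hence factorized, within $w(s)(2^n-1)$ steps, where $w(s)$ is the number of leaves of $s$. The bound does not depend on $t$. It is an instance of a theorem on left-linear second-order rewrite systems, which is optimal for that class up to a factor 2. For the pure λ-calculus we lower the base to 1.84. This replaces the factorial bound of Asperti and Lévy on the cost of standardization by an exponential one, and also improves Xi's doubly exponential bound.

## 1. Previous results and contribution

**Factorization.** Least-level factorization was proved for CbN by Accattoli, Faggian and Guerrieri [1]. Faggian and Guerrieri [7] proved it for the bang calculus and transferred it to CbN and CbV. They allow an extra rule if the combined system has a "good least level", and if the rule itself factorizes, is substitutive and satisfies a swap condition. Arrial, Guerrieri and Kesner [2] later proved surface (level 0) factorization for the distant bang calculus. Standardization is known for general left-linear higher-order systems [4, 11]. None of these theorems bounds the length of the rearranged reduction.

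**Cost.** Xi [15] showed that an $n$-step β-reduction from a term $t$ of size $|t|$ can be standardized within $|t|^{2^n}$ steps. Battyányi and Nour [5] extended his method to a λμ-calculus. Asperti and Lévy [3] improved Xi's bound for computations with small results. In particular, for a term reducing to a boolean, they bound the length of the standard reduction by a factorial of the length of the shortest one. To my knowledge these are the best previous bounds.

**What is new.**

- We prove least-level factorization with all levels sorted and with a singly exponential bound (Theorem 1). It covers every system of pattern rules whose left-hand sides do not cross a level boundary. No orthogonality, confluence or swap condition is required.
- The factorial bound for booleans becomes $1.84^n$, and $w(s)\,1.84^n$ for an arbitrary target $s$ (Theorem 3).
- Xi's bound becomes $|t|^{O(1.62^n)}$ (Theorem 3).
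- Exponential dependence on $n$ and linear dependence on $w(s)$ are both necessary (Theorem 4).

**Method and credit.** We replay the given reduction so that each step leaves a marker, called a tick. The ticks in the final term count exactly the steps of a sorted reduction. The total number of ticks may grow very fast, but a β-step takes the maximum number on one branch from $d$ to at most $2d+1$.

Ticks come from the clocked λ-calculus of Endrullis, Hendriks, Klop and Polonsky [6], where they record weak head steps and serve to discriminate terms. The inductive presentation of standard reductions follows Plotkin [13] and Kashima [8], with a pattern-indexed relation in the style of Kesner, Lombardi and Ríos [9]. Reductions sorted by depth appear in Terui's work on the light affine λ-calculus [14].

## 2. Definitions

### Pattern systems

Terms are given by
$$t::=x\mid f(\bar x_1.t_1,\dots,\bar x_k.t_k),$$
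up to renaming of bound variables. The symbol $f$ determines $k\ge0$ and the lengths of the lists $\bar x_i$. We usually omit binders and choose bound names fresh. Terms are viewed as trees. A *branch* is a path from the root to a leaf, and $w(t)$ is the number of leaves.

*Patterns* are given by $p::=\square\mid f(\bar x_1.p_1,\dots,\bar x_k.p_k)$. We write $p[\bar u]$ for the result of filling the holes of $p$ with $u_1,\dots,u_m$, allowing capture.

A *rule* $\ell\to r$ has a pattern $\ell\ne\square$ as its left-hand side. The $j$-th hole of $\ell$ is named $Z_j(\bar y_j)$, where $\bar y_j$ lists all variables bound above that hole. The right-hand side $r$ is a closed term that may also use the *metavariables* $Z_j$, as non-binding symbols of arity $|\bar y_j|$.

The rule rewrites a *redex* $\ell[\bar u]$, in any context, to $r\langle\bar u\rangle$. Here $\langle\bar u\rangle$ fixes variables, commutes with function symbols, and satisfies
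$$Z_j(r_1,\dots,r_a)\langle\bar u\rangle=u_j\{r_1\langle\bar u\rangle,\dots,r_a\langle\bar u\rangle/\bar y_j\}.$$

A *pattern system* is any set of rules, possibly infinite and overlapping. These are left-linear, fully extended combinatory reduction systems [10]. A term is a redex for $\ell\to r$ exactly when it has the function symbols of $\ell$ in the corresponding places.

For a branch $\pi$ of $r$, let $n_j(\pi)$ be the number of occurrences of $Z_j$ on $\pi$. The rule has *degree at most $c$* if, for every $\pi$, there is a list of at most $c$ branches of $\ell$, with repetitions allowed, such that:

- every function-symbol node of $\ell$ lies on a listed branch;
- the branch ending at hole $j$ is listed at least $n_j(\pi)$ times.

Every rule has a finite degree, which is at least 1.

### Levels

The *address* of a node is the word recording the path to it. The letter $f_i$ means "enter argument $i$ of $f$"; we drop the index for unary symbols.

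A *level function* is a map $L$ from words to $\mathbb N$ with two properties:

- *Monotonicity:* $L(u)\le L(uv)$ for all $u,v$.
- *Flatness:* $L(uv)=L(u)$ whenever $v$ is the address of a function symbol in a left-hand side.

The level of a node, redex or step is the level of its address. A step is *least-level* if its source has no redex of smaller level, and *internal* otherwise. A reduction is *factorized* if it consists of least-level steps followed by internal steps.

The nodes of $s$ of level at most $k$ form an initial subtree of $s$. Let $w_k(s)\le w(s)$ be its number of leaves.

### The calculi

Use application $@$ (written by juxtaposition), $\lambda$, unary symbols $!$ and $\mathsf{val}$, and any non-binding *operators*.

| Calculus | Rule | $L$ counts operator letters and |
|---|---|---|
| bang | $(\lambda x.Z(x))\,{!Y}\to Z(Y)$ | letters $!$ |
| CbN | $(\lambda x.Z(x))\,Y\to Z(Y)$ | letters $@_2$ |
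| CbV | $\mathsf{val}(\lambda x.Z(x))\,\mathsf{val}(Y)\to Z(Y)$ | letters $\lambda$ not immediately preceded by $@_1\mathsf{val}$ |

For CbV, every variable occurrence and every abstraction is wrapped in $\mathsf{val}$. Such terms are closed under reduction, and their steps are exactly Plotkin's $\beta_v$-steps.

These are the calculi and levels of [7]. Monotonicity and flatness are immediate. Each of the three rules has degree 2: list both branches of its left-hand side.

An *operator rule* has the form $\mathbf o(Y_1,\dots,Y_k)\to r$, where in CbV $r$ is wrapped as above. An example is non-deterministic choice, $\oplus(Y_1,Y_2)\to Y_i$. Operator rules preserve flatness. They have degree 1, because a branch of $r$ meets at most one metavariable.

The *distant bang calculus*, as presented in [2], has the rules
$$E\langle\lambda x.t\rangle u\to E\langle t[x\backslash u]\rangle,\qquad t[x\backslash E\langle !u\rangle]\to E\langle t\{u/x\}\rangle,\qquad \mathsf{der}(E\langle !t\rangle)\to E\langle t\rangle,$$
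where $E$ is a list of explicit substitutions. Taking three rules for each length of $E$ gives a pattern system. Counting letters $!$ is a level function for it.

All these rules have degree at most 2. Indeed, a single branch of the left-hand side contains all its function symbols. A branch of the right-hand side meets the metavariable ending that branch at most once, and meets at most one other metavariable occurrence.

## 3. Results

**Theorem 1.** Fix a pattern system and a level function. Let $t$ reduce to $s$ in $n$ steps, the $i$-th of which uses a rule of degree at most $c_i$. Put
$$H=\sum_{i=1}^n\ \prod_{j=i+1}^n c_j .$$
Then there is a reduction from $t$ to $s$ with the following properties.

1. The levels of its steps are non-decreasing.
2. It is factorized. If $s$ is normal, all its steps are least-level.
3. For every $k$, at most $H\,w_k(s)$ of its steps have level at most $k$. In particular, its length is at most $H\,w(s)$.

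**Corollary 2.** Let $t$ reduce to $s$ in $n$ steps.

(a) In the bang, CbN and CbV calculi with any operator rules, and in the distant bang calculus, there is a level-sorted, factorized reduction from $t$ to $s$ of length at most $w(s)(2^n-1)$.

(b) In the pure bang, CbN and CbV calculi, if $s$ is normal, then *every* maximal least-level reduction from $t$ ends in $s$ within $w(s)(2^n-1)$ steps.

(c) In pure CbV, if $s$ is a value, then left-to-right weak evaluation of $t$ reaches a value within $2^n-1$ steps.

Let $\psi=1.839\ldots$ be the real root of $X^3=X^2+X+1$. Let $F_n$ be the Fibonacci numbers, with $F_1=F_2=1$.

**Theorem 3.** In the pure CbN λ-calculus, let $t$ reduce to $s$ in $n$ steps. There are a standard reduction and a factorized reduction from $t$ to $s$, each of length less than
$$\psi^n\,w(s)\ \le\ \psi^n\,w(t)^{F_{n+2}}.$$
If $s$ is a head normal form, the head reduction of $t$ terminates in fewer than $\psi^n$ steps.

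**Theorem 4.**

(a) For each $c\ge2$ there is a system of two rules of degree at most $c$, with a level function, such that the following holds. For every $n\ge1$ there is an $n$-step reduction $t\to^*s$ with $w(s)=1$ for which every factorized reduction from $t$ to $s$ has at least $c^{n-1}$ steps. Theorem 1 gives fewer than $2c^{n-1}$.

(b) Let $k,m\ge1$. In the pure bang and CbN calculi, some term reduces in $3k+1$ steps to a normal form with $m+1$ leaves, while every factorized reduction to that normal form has at least $m3^k$ steps. In pure CbV the same holds with $5k+1$ and $m4^k$.

## 4. Standard derivations

Fix any pattern system. Define relations $\leadsto$, $\leadsto_p$ (one for each pattern $p$) and $\Rightarrow$ inductively.

- **(H0)** $t\leadsto t$.
- **(H1)** If $\ell\to r$ is a rule and $t\leadsto_\ell\ell[\bar u]$, then $t\leadsto r\langle\bar u\rangle$.
- **(P0)** $t\leadsto_\square t$.
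- **(P1)** If $t\leadsto f(\bar t)$ and $t_i\leadsto_{p_i}s_i$ for all $i$, then $t\leadsto_{f(\bar p)}f(\bar s)$.
- **(S0)** If $t\leadsto x$, then $t\Rightarrow x$.
- **(S1)** If $t\leadsto f(\bar t)$ and $t_i\Rightarrow s_i$ for all $i$, then $t\Rightarrow f(\bar s)$.

A derivation denotes a reduction: perform the reductions of its premises from left to right and, for (H1), finish with the root step. The *length* of a derivation is the length of this reduction.

A derivation of $t\Rightarrow s$ contains exactly one use of (S0) or (S1) for each node $q$ of $s$. We call the $\leadsto$-premise of that use the *block at $q$*.

**Lemma 5.**

(a) Let $R$ be $\leadsto$, $\Rightarrow$, or $\leadsto_p$ with $p\neq\square$. If $t\leadsto t'$ and $t'\,R\,s$, then $t\,R\,s$, and the lengths add. When $R$ is $\Rightarrow$, only the root block changes.

(b) The relations $\leadsto$ and $\leadsto_p$ are closed under substitution.

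(c) If $t\Rightarrow s$ and $u_i\Rightarrow v_i$ for all $i$, then $t\{\bar u/\bar x\}\Rightarrow s\{\bar v/\bar x\}$.

(d) If $u_j\Rightarrow v_j$ for all $j$, then $r\langle\bar u\rangle\Rightarrow r\langle\bar v\rangle$.

(e) If $t\Rightarrow p[\bar v]$, there are $\bar u$ with $t\leadsto_p p[\bar u]$ and $u_j\Rightarrow v_j$ for all $j$.

*Proof.* By (H0), (S0) and (S1), the relation $\Rightarrow$ is reflexive and compatible with function symbols.

(a) Induct on the second derivation. For (H0), take the first derivation. In every other case, apply the induction hypothesis to the first premise. For (H1) this is allowed because $\ell\ne\square$.

(b) Use simultaneous induction. For a substitution $\theta$ we have $(\ell[\bar u])\theta=\ell[\bar u\theta]$ and $(r\langle\bar u\rangle)\theta=r\langle\bar u\theta\rangle$.

(c) Induct on $t\Rightarrow s$. If the last rule is (S0) with $s=x_i$, then $t\{\bar u/\bar x\}\leadsto u_i\Rightarrow v_i$ by (b), and (a) concludes. Otherwise apply (b) to the first premise and the induction hypothesis to the others.

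(d) Induct on $r$, allowing free variables. Use reflexivity for variables, compatibility for function symbols, and (c) for metavariables.

(e) Induct on $p$. For $p=\square$, take $u=t$. For $p=f(\bar p)$, the derivation ends with (S1). Apply the induction hypothesis to its argument premises, and then (P1). ∎

**Proposition 6.** If $t\to^*s$, then $t\Rightarrow s$.

*Proof.* By reflexivity it suffices to show that $t\Rightarrow s\to s'$ implies $t\Rightarrow s'$. Induct on the depth of the contracted redex.

If the redex lies in an argument of $s$, apply the induction hypothesis to the corresponding premise of (S1). Otherwise $s=\ell[\bar v]$ and $s'=r\langle\bar v\rangle$. Lemma 5(e), rule (H1) and Lemma 5(d) give
$$t\leadsto r\langle\bar u\rangle\Rightarrow r\langle\bar v\rangle .$$
Conclude by Lemma 5(a). ∎

Now fix a level function.

**Lemma 7 (sorting).** The blocks of a derivation of $t\Rightarrow s$ can be scheduled as a reduction from $t$ to $s$ with non-decreasing levels. Every step of the block at $q$ has level $L(q)$.

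*Proof.* Call a word $v$ *neutral* if $L(uv)=L(u)$ for all $u$. Neutral words are closed under concatenation. They include the empty word and the addresses of function symbols in left-hand sides. A simultaneous induction on derivations therefore shows:

- every step of a $\leadsto$-derivation has a neutral address;
- every step of a $\leadsto_p$-derivation has an address $uv$, where $u$ addresses a function symbol of $p$ and $v$ is neutral.

The blocks can be executed in any order that puts ancestors before descendants. Indeed, once the blocks at the proper ancestors of $q$ have been executed, the path to $q$ is as in $s$, and the subterm at $q$ is the source of its block. Blocks at nodes incomparable with $q$ change neither. Thus the steps of the block at $q$ have level $L(q)$.

Order the nodes by level, breaking ties by depth. By monotonicity, ancestors come first. ∎

**Lemma 8 (persistence).** If $t\to t'$ is a step of level $k$, then $t$ and $t'$ have redexes at the same addresses of level less than $k$.

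*Proof.* Let the step have address $p$. Suppose that one of the two terms has a redex with left-hand side $\ell$ at an address $q$ with $L(q)<k$.

Consider the ancestors of $q$ together with the nodes matched by the function symbols of $\ell$. This set is closed under ancestors. By monotonicity and flatness, all its nodes have level less than $k$. So it contains neither $p$ nor a node below $p$. These nodes are therefore the same in both terms, and both terms have a redex at $q$. ∎

## 5. Counting steps with ticks

Let $\mathcal R$ be a pattern system. Add a fresh non-binding unary symbol $\tau$, the *tick*. A *decoration* $\ell^\circ$ of a left-hand side $\ell$ is obtained by inserting any number of ticks immediately above each non-root function symbol of $\ell$.

The system $\mathcal R^\tau$ has a rule
$$\ell^\circ\to\tau^{K+1}(r)$$
for each rule $\ell\to r$ of $\mathcal R$ and each decoration $\ell^\circ$ containing $K$ ticks in total. For example, CbN becomes
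$$\tau^K(\lambda x.P)\,Q\to\tau^{K+1}(P\{Q/x\}).$$
The system $\mathcal R^\tau$ is itself a pattern system, so Proposition 6 applies to it.

Write $b^-$ for the result of erasing all ticks from a term or pattern $b$. Every $\mathcal R$-step from $b^-$ lifts to an $\mathcal R^\tau$-step from $b$. To see this, note that the subterm of $b$ at the root symbol of the redex has the form $\ell^\circ[\bar u]$, where ticks immediately above a hole are counted as part of its content. Erasure commutes with substitution, so the lifted reduct erases to the given reduct.

For a node $q$ of $b^-$, let $\kappa_b(q)$ be the number of consecutive ticks immediately above the corresponding node of $b$.

**Lemma 9 (ticks count steps).** Let $a$ be tick-free and $j\ge0$. The hypotheses below are derivations in $\mathcal R^\tau$, and the conclusions are derivations in $\mathcal R$.

(i) If $\tau^j(a)\leadsto b$ with length $m$, then $b=\tau^{j+m}(a')$ with $a'$ tick-free, and $a\leadsto a'$ with length $m$.

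(ii) Let $p$ have no subpattern $\tau(\square)$, and assume $j=0$ if $p=\square$. If $\tau^j(a)\leadsto_p b$ with length $m$, then $b=p[\bar u]$ with $\bar u$ tick-free, $p$ contains exactly $j+m$ ticks, and $a\leadsto_{p^-}b^-$ with length $m$.

(iii) If $\tau^j(a)\Rightarrow b$, then $a\Rightarrow b^-$ by a derivation whose root block has length $\kappa_b(\varepsilon)-j$ and whose block at any other node $q$ has length $\kappa_b(q)$.

*Proof.* We prove (i) and (ii) by simultaneous induction. The cases (H0) and (P0) are immediate.

*Case (H1).* The premise is $\tau^j(a)\leadsto_{\ell^\circ}\ell^\circ[\bar u]$, of length $m-1$. Decorations satisfy the hypothesis of (ii). Hence $\bar u$ is tick-free, $K=j+m-1$, and $a\leadsto_\ell\ell[\bar u]$ with length $m-1$. Thus $b=\tau^{j+m}(r\langle\bar u\rangle)$, and (H1) in $\mathcal R$ concludes.

*Case (P1), with $p=f(\bar p)$ and $f\ne\tau$.* By (i), $j=0$, the first premise has length 0, and its target $f(\bar t)$ is tick-free. Apply (ii) with $j=0$ to each argument and add the counts.

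*Case (P1), with $p=\tau(p')$.* Here $p'\ne\square$. Let the first premise have length $m_0$. By (i), its target is $\tau^{j+m_0}(a')$, where $a'$ is tick-free and $a\leadsto a'$ with length $m_0$. The other premise is then
$$\tau^{j+m_0-1}(a')\leadsto_{p'}b',\qquad b=\tau(b'),$$
of length $m-m_0$. By (ii), $p'$ has $j+m-1$ ticks, its holes have tick-free contents, and $a'\leadsto_{p^-}b^-$ with length $m-m_0$. Since $p$ has no subpattern $\tau(\square)$, we have $p^-\ne\square$. Lemma 5(a) concludes.

For (iii), induct on the derivation. Let its first premise have length $m$. By (i), that premise has target $\tau^{j+m}(a')$, where $a'$ is tick-free and $a\leadsto a'$ with length $m$.

If the root of $b$ is not $\tau$, then $j=m=0$. Apply the induction hypothesis with $j=0$ to the arguments, if any.

If $b=\tau(b')$, the other premise is $\tau^{j+m-1}(a')\Rightarrow b'$. The induction hypothesis gives $a'\Rightarrow b^-$ with a root block of length $\kappa_b(\varepsilon)-j-m$, and with the other blocks as required. Prefix $a\leadsto a'$ using Lemma 5(a). ∎

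Let $d(b)$ be the largest number of ticks on a branch of $b$.

**Lemma 10 (growth on a branch).** If $b\to b'$ lifts a step using a rule of degree at most $c$, then $d(b')\le c\,d(b)+1$.

*Proof.* A branch of $u\{\bar v/\bar x\}$ is a branch of $u$, possibly continued by a branch of one $v_i$. So $d(u\{\bar v/\bar x\})\le d(u)+\max_i d(v_i)$, where an empty maximum is 0. By induction on the tick-free term $r$,
$$d(r\langle\bar u\rangle)\le\max_\pi\sum_j n_j(\pi)\,d(u_j).$$

Let the contracted redex be $e=\ell^\circ[\bar u]$, with $K$ ticks in $\ell^\circ$. Fix $\pi$ and take the list of at most $c$ branches of $\ell$ given by the definition of degree. Regard them as paths in $e$. Extend each one that ends at hole $j$ by a branch of $u_j$ carrying $d(u_j)$ ticks.

Each tick of $\ell^\circ$ lies above a function symbol of $\ell$, and hence on a listed branch. Adding the tick counts of the listed branches gives
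$$K+\sum_j n_j(\pi)\,d(u_j)\le c\,d(e).$$
So the contractum $e'=\tau^{K+1}(r\langle\bar u\rangle)$ satisfies $d(e')\le c\,d(e)+1$.

Let $g$ be the number of ticks on the path from the root of $b$ to $e$. Then $g+d(e)\le d(b)$. A branch of $b'$ through $e'$ therefore has at most $g+c\,d(e)+1\le c\,d(b)+1$ ticks. The other branches are unchanged. ∎

## 6. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** Lift the given reduction to a reduction $t\to^*b$ in $\mathcal R^\tau$, with $b^-=s$. Since $d(t)=0$, Lemma 10 gives $d(b)\le H$.

Proposition 6 gives $t\Rightarrow b$ in $\mathcal R^\tau$. By Lemma 9(iii), $t\Rightarrow s$ in $\mathcal R$ by a derivation whose block at $q$ has length exactly $\kappa_b(q)$. Schedule the blocks by Lemma 7. This proves (1).

Suppose a step of level $k$ in this reduction is internal. Its source has a redex of level less than $k$. All later steps have level at least $k$, so by Lemma 8 a redex remains at that address until the end. Thus all later steps are internal and $s$ is not normal. This proves (2).

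The number of steps of level at most $k$ is exactly
$$\sum_{q\,:\,L(q)\le k}\kappa_b(q).$$
The nodes in this sum are covered by $w_k(s)$ paths starting at the root. Along each path, the values of $\kappa_b$ sum to at most $d(b)\le H$. This proves (3). ∎

**Relation to [7] and [2].** The factorization theorem for the bang rule in [7] allows redexes of an arbitrary further rule to count towards the least level. It assumes, among other things, that internal steps preserve the least level. Under that assumption, an internal step in a level-sorted reduction can only be followed by internal steps. So Theorem 1, applied to the bang rule alone, implies that theorem and adds the length bound. Likewise, splitting a sorted reduction after level 0 gives the surface factorization of [2], with a bound.

Corollary 2(b) needs a diamond property. It is in [7] for the bang calculus; we give a proof for all three calculi.

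**Lemma 11.** In the pure bang, CbN and CbV calculi, suppose some least-level reduction from $t$ reaches a normal form $s$ in $m$ steps. Then every maximal least-level reduction from $t$ reaches $s$ in exactly $m$ steps.

*Proof.* Consider two least-level steps from one term, of level $k$ and at different addresses. We show that they can be joined by one level-$k$ step on each side. By Lemma 8, these closing steps are least-level.

The claim is clear for disjoint redexes. Otherwise let the outer redex have address $q$. Redexes inside its argument $Y$ have greater level, so the inner redex lies in the body $Z$. Its address is $q\alpha u$, where $\alpha=@_1\lambda$, or $\alpha=@_1\mathsf{val}\,\lambda$ in CbV.

After the outer step, the inner redex has exactly one residual, at $qu$. After the inner step, the outer redex is still at $q$. The two orders give the same term, because reduction is closed under substitution.

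It remains to check $L(qu)=k$. This is immediate for bang and CbN. In CbV, every letter $\lambda$ of $u$ is preceded in $q\alpha u$ by $@_1\mathsf{val}$. As $\alpha$ ends in $\lambda$, those two letters lie within $u$. Hence $L(qu)=L(q)$.

The lemma now follows by the usual induction on $m$ for reductions with this diamond property (Newman [12]). ∎

**Proof of Corollary 2.** All the rules concerned have degree at most 2, so $H\le2^n-1$. This gives (a), and (b) follows by Lemma 11.

For (c), induction on derivations shows that in CbV every step of a $\leadsto$-derivation takes place in an evaluation context $C::=\square\mid C\,u\mid v\,C$, with $v$ a value. If $s$ is a value, the root block in the proof of Theorem 1 ends in a value. Its length is $\kappa_b(\varepsilon)\le2^n-1$. ∎

## 7. The pure λ-calculus: proof of Theorem 3

In a CbN term with ticks, the *head leaf* of a node is found by descending through ticks, abstractions and the function side of applications. The *spine* of a leaf is the set of nodes having that head leaf. The spines partition the term.

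**Lemma 12.** After $n$ lifted β-steps from a tick-free term, every spine has fewer than $\psi^n$ ticks.

*Proof.* Give colour $i$ to the additional tick created by step $i$. Ticks that are moved or copied keep their colour. Fix $i$, and let *time $m$* refer to the term after step $i+m$. The *value* $v(e)$ of a leaf $e$ is the number of ticks of colour $i$ on its spine.

Consider a step after step $i$, contracting $\tau^K(\lambda x.P)\,Q$. Let $h$ be the head leaf of $Q$. For each occurrence $e$ of $x$ in $P$, call the head leaf of the copy of $Q$ replacing $e$ *new*. Its value is $v(e)+v(h)$. Every other leaf of the reduct has the value of the leaf it comes from.

The new leaves have the following property.

> (∗) Either they are all occurrences of the same variable, or they are bound by pairwise distinct abstractions.

The first alternative holds when $h$ is free in $Q$, and the second when $h$ is bound in $Q$.

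Let $M_m$ be the largest value at times $0,\dots,m$. At time 0 there is just one tick of colour $i$. Hence $M_0=M_1=1$ and $M_2\le2$. We claim that
$$M_m\le M_{m-1}+M_{m-2}+M_{m-3}\qquad(m\ge3).$$

It suffices to consider a new leaf at time $m$. Its value is $v(e)+v(h)$ for distinct leaves $e,h$ at time $m-1$. If one of $e,h$ is not new, this is at most $M_{m-1}+M_{m-2}$.

If both are new, then
$$v(e)=v(e_1)+v(h'),\qquad v(h)=v(e_2)+v(h').$$
Here $e_1\ne e_2$ are occurrences, at time $m-2$, of the variable bound by the redex contracted next, and $h'$ is the head leaf of its argument. Thus $e_1$ and $e_2$ share a binder, which does not bind $h'$.

By (∗), one of $e_1,e_2,h'$ is not new at time $m-2$, and so has value at most $M_{m-3}$. Therefore one of $v(e),v(h)$ is at most $M_{m-2}+M_{m-3}$. The other is at most $M_{m-1}$, which proves the claim.

Define $T_0=T_1=1$, $T_2=2$ and $T_m=T_{m-1}+T_{m-2}+T_{m-3}$. Summing over colours, a spine of the final term has at most $B_n=T_0+\dots+T_{n-1}$ ticks.

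We have $B_0=0$, $B_1=1$, $B_2=2$ and $B_n=B_{n-1}+B_{n-2}+B_{n-3}+1$. So $B_n+\frac12$ satisfies the same recurrence as $\psi^n$. It is at most $\psi^n$ for $n\le2$, and hence for all $n$. ∎

**Lemma 13.** If $t_0\to_\beta\dots\to_\beta t_n$, then $w(t_n)\le w(t_0)^{F_{n+2}}$.

*Proof.* Let $t_i\to t_{i+1}$ contract $(\lambda y.M)N$, where $y$ occurs $k$ times in $M$ and $w(N)=l$. Since $k,l\le w(t_i)$,
$$w(t_{i+1})=w(t_i)-k-l+kl\le w(t_i)\max(1,\min(k,l)).$$
In particular $w(t_1)\le w(t_0)^2$.

For $i\ge1$, we show that $\min(k,l)\le w(t_{i-1})$. Let $P\{Q/x\}$ be the contractum of the previous step.

- If the node $\lambda y$ is strictly above this contractum, then $N$ is a subterm of $t_{i-1}$.
- If $\lambda y$ is disjoint from the contractum, or lies in a copy of $Q$, then $\lambda y.M$ is a subterm of $t_{i-1}$.
- Otherwise $\lambda y.M=(\lambda y.M_0)\{Q/x\}$ for a subterm $\lambda y.M_0$ of $P$. As $y$ is not free in $Q$, it already occurs $k$ times in $M_0$.

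Thus $w(t_{i+1})\le w(t_i)\,w(t_{i-1})$, and the lemma follows by induction. ∎

**Proof of Theorem 3.** Take $b$ and the derivation of $t\Rightarrow s$ from the proof of Theorem 1. Its length is the number of ticks in $b$. Since $b$ has $w(s)$ spines, this is less than $\psi^n w(s)$ by Lemma 12. Lemma 13 bounds $w(s)$.

Scheduling the blocks by level gives the factorized reduction. In CbN, an induction shows that every $\leadsto$-derivation denotes a weak head reduction. Rules (S0) and (S1) are then the usual inductive description of standard reductions [8, 13]. So the reduction denoted by the derivation itself is standard.

Finally, let $s=\lambda\bar x.\,y\,s_1\cdots s_m$. Execute only the blocks on the spine of the root, from the top down. They are weak head reductions in contexts of the form $\lambda\bar z.\,\square\,u_1\cdots u_j$, so all their steps are head steps. They end in a term $\lambda\bar x.\,y\,u_1\cdots u_m$. Their total length is the number of ticks on one spine of $b$, which is less than $\psi^n$. ∎

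## 8. Lower bounds: proof of Theorem 4

**(a)** Take a binder $f$, unary symbols $\mathsf a,\mathsf b$, and the rules
$$f(x.Z(x))\to f(x.Z^c(x)),\qquad \mathsf a(Y)\to \mathsf b(Y),$$
where $Z^c$ denotes $c$-fold nesting. Their degrees are $c$ and 1. Let $L$ count letters $f$.

One $\mathsf a$-step followed by $n-1$ root steps takes $t=f(x.\mathsf a(x))$ to $s=f(x.\mathsf b^{c^{n-1}}(x))$. Every reduct of $t$ is a root redex, so the $\mathsf a$-steps are always internal. A factorized reduction from $t$ to $s$ must therefore do all its root steps first. It then needs $c^{n-1}$ $\mathsf a$-steps. On the other hand, $H=1+c+\dots+c^{n-1}<2c^{n-1}$.

**(b)** These are variants of the folklore examples on which normal order is exponentially slow. By Lemma 8, a factorized reduction to a normal form has only least-level steps. By Lemma 11, it suffices to exhibit one long least-level reduction. Let $I=\lambda z.z$.

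*CbN.* Put $t_0=I$ and $t_{k+1}=(\lambda x.xxx)\,t_k$. Reducing arguments first takes $t_k$ to $I$ in $3k$ steps. Weak head reduction proceeds as
$$t_{k+1}\to t_kt_kt_k\to^* I\,t_kt_k\to t_kt_k\to^*I\,t_k\to t_k\to^*I.$$
Its length satisfies $N_0=0$ and $N_{k+1}=3N_k+3$. So $N_k\ge3^k$ for $k\ge1$.

The term $(\lambda x.\,y\,x\cdots x)\,t_k$, with $m$ occurrences of $x$, reaches $y\,I\cdots I$ in $3k+1$ steps. A least-level reduction fires the root redex and then reduces the $m$ copies of $t_k$ at level 1. It has $1+mN_k$ steps.

*Bang.* Use the same terms with every application $uv$ replaced by $u\,{!v}$. This preserves steps, levels and leaves.

*CbV.* Put $v_0=I$ and
$$v_{k+1}=\lambda z.\,(\lambda g.\,g(g(g(gz))))\,v_k.$$
Reducing from the inside takes $v_k$ to $I$ in $5k$ steps. Weak evaluation takes $v_kz$ to $z$ in $N'_k$ steps, where $N'_0=1$ and $N'_{k+1}=4N'_k+2$. So $N'_k\ge4^k$.

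The term $(\lambda x.\,y\,x\cdots x)\,v_k$ reaches $y\,I\cdots I$ in $5k+1$ steps. A least-level reduction fires the root redex and then weakly evaluates the body of each copy of $v_k$, at level 1. Each copy takes $1+4N'_{k-1}\ge4^k$ steps. ∎

## 9. Conclusion

Let $S(n)$ be the largest length of the leftmost-outermost reduction among λ-terms that reach a boolean within $n$ β-steps. A boolean has one leaf, and a standard reduction to a normal form is leftmost-outermost, so Theorem 3 applies. The terms $\lambda y.t_k$ of Section 8 reduce to the boolean $\lambda y.\lambda z.z$. Hence, for $n\ge3$,
$$3^{\lfloor n/3\rfloor}\le S(n)<\psi^n .$$
The quantity that Asperti and Lévy bounded by a factorial is therefore $2^{\Theta(n)}$.

The base in Theorem 1 is optimal for pattern systems of each degree $c\ge2$. The exact base for the individual pure calculi is not determined here; for CbN it lies between 1.44 and 1.84.
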